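\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlf}{\mathrm{d}^{\mathrm{lf}}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dp}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\Dlf}{\mathsf{D}^{\mathrm{lf}}}
\newcommand{\Dz}{\mathsf{D}^{\mathrm{lf},0}}
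\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}
\numberwithin{equation}{section}

\begin{document}

\title{Reduced determinants of perfect complexes over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano have constructed a determinant functor, with values in invertible modules over the Whitehead order, for complexes of locally-free modules over orders over arithmetic Dedekind domains. We construct such a functor on all perfect complexes, for every order in a semisimple algebra and over every integral domain, and we find the exact obstruction to its being an extension of theirs. Over henselian local domains our functor commutes with passage to quotient orders. Over noetherian domains of dimension one we determine all coefficient rings for which there are functors that commute with quotients, localization and henselization. Counterexamples show that the remaining restrictions cannot be dropped.
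\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an integral domain with field of fractions $F$, and let $\cA$ be an $R$-order in a finite-dimensional semisimple $F$-algebra $A$. The reduced norms of matrices over $\cA$ span a subring $\xi(\cA)$ of the centre of $A$, called the Whitehead order. When $R$ is a Dedekind domain and $F$ is a number field or a $p$-adic field, Burns and Sano \cite[Th. 5.4]{BS} attach a graded invertible $\xi(\cA)$-module to each bounded complex of finitely generated \emph{locally-free} $\cA$-modules. Their functor is multiplicative in exact triangles and commutes with passage to quotient orders. The purpose of this article is to remove both the hypothesis on the complex and the hypothesis on $R$.

The first of these is a serious restriction even for $p$-adic group rings. Unless the finite group $G$ is a $p$-group, $\ZZ_p[G]$ has projective modules that are not free. For $p$ odd, the module $\ZZ_p[G](1-\tau)$ cut out by a non-trivial complex conjugation $\tau$ in a Galois group is an example.

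For commutative rings the determinant of a perfect complex is due to Knudsen and Mumford \cite{KM}. For general rings there are the universal constructions of Deligne \cite{De} and of Fukaya and Kato \cite{FK}, and the formal theory has been developed by Knudsen \cite{Kn}, Breuning \cite{Br}, and Muro, Tonks and Witte \cite{MTW}. The values of these universal functors are not modules. Burns and Flach \cite[Lem. 2]{BF} obtain invertible modules over the centre when the ring is semisimple. The closest earlier result is the integral refinement of this in \cite{BS}, which is applied to Iwasawa theory in \cite{BS2}. We know of no previous extension of it beyond locally-free complexes.

After preliminaries in \S\ref{s:ss}--\S\ref{s:int}, we prove the following results in \S\ref{s:main}.

Firstly, for \emph{every} integral domain $R$ and every $R$-order $\cA$, Theorem \ref{t:A} gives a determinant functor on the \emph{whole} triangulated category of perfect complexes, with values in graded invertible $\xi(\cA)$-modules. On locally-free complexes of rank $r$ it is the functor of Burns and Sano, twisted by the $r$-th power of one fixed invertible module. The twist can be removed if and only if a `Steinitz class' of $\cA$ vanishes. This is so for all group rings and whenever $R$ is semilocal. If $R$ is henselian local, of any dimension, then the functor also commutes with passage to quotient orders. This case covers all $p$-adic orders and the Iwasawa algebras of the groups $H\rtimes\ZZ_p$ with $H$ finite.

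Secondly, if $R$ is noetherian of dimension one, Theorem \ref{t:B} gives a necessary and sufficient condition on a coefficient ring for the existence of functors on all perfect complexes that commute with quotients, localization and henselization. The least such ring containing $\xi(\cA)$ is obtained by adjoining explicit signs at the primes above $2$.

One would most like the theorem of \cite{BS} to hold for all perfect complexes with no other change. In \S\ref{s:counter} we show that this is false, and that each feature of the above results is needed. The twist is non-trivial for a maximal order over $\ZZ[\sqrt{-5}]$. The signs are needed for an order over $\ZZ$, whatever grading is used. Bases of the simple modules, which normalize the functor in \cite{BS}, no longer suffice to normalize it. Finally, compatibility with quotients can fail over $\QQ[x,y]$, and compatibility with localization can fail over every noetherian domain of dimension at least two.

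Several of our tools are borrowed. Checking properties of triangles after passage to the generic fibre is an idea from \cite{KM} and \cite[\S5.4]{BS}. Comparing locally isomorphic modules by reduced norms goes back to Fr\"ohlich \cite{Fr}. Altering a commutativity constraint by a bilinear form is a standard device for Picard categories.

Throughout, modules are left modules and projective modules are finitely generated.

\section{Semisimple algebras}\label{s:ss}

\subsection{Determinant functors}

\subsubsection{} Let $S$ be a commutative ring and $\Gamma$ an abelian group. A \emph{sign rule} is a bimultiplicative map $c:\Gamma\times\Gamma\to S^\times$ with $c(x,y)c(y,x)=1$. It defines a commutative Picard category $\cP(S,\Gamma,c)$. The objects are pairs $(L,x)$, with $L$ an invertible $S$-module and $x\in\Gamma$, and the morphisms are isomorphisms between modules of the same degree. The product is $(L\otimes_SM,x+y)$ and the symmetry is $u\otimes v\mapsto c(x,y)\,v\otimes u$. We usually omit degrees from the notation.

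A \emph{determinant functor} $\dd$ on a triangulated category \cite[Def. 3.1]{Br} consists of a functor on its isomorphisms and, for each exact triangle $C'\to C\to C''\to C'[1]$, an isomorphism
\[ \dd(C')\otimes \dd(C'')\xrightarrow{\sim}\dd(C),\qquad u\otimes v\mapsto u\wedge v. \]
These isomorphisms must be natural in the triangle and associative for every octahedral diagram. They must also satisfy $u\wedge v=c(x,y)\,v\wedge u$ in $\dd(C'\oplus C'')$, where $x$ and $y$ are the degrees of $\dd(C')$ and $\dd(C'')$. The definition for exact categories is the same, with short exact sequences in place of triangles.

A determinant functor on a derived category restricts to one on complexes, relative to quasi-isomorphisms and short exact sequences. In particular it is an extended determinant functor in the sense of \cite[Def. 5.13]{BS}. (For the nine-term axiom there, filter the middle complex by the intersection and the sum of the two given subcomplexes.)

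\subsubsection{} We use two published extension theorems. In each the target is any commutative Picard category.
\begin{itemize}
\item[(K)] (Knudsen \cite[Th. 2.3]{Kn}.) Let $\cE$ be a full additive category of projective modules over a ring, closed under extensions and under kernels of surjections. Then restriction is an equivalence from determinant functors on bounded complexes over $\cE$, relative to quasi-isomorphisms, to determinant functors on $\cE$.
\item[(B)] (Breuning \cite[Th. 5.2]{Br}.) Restriction is an equivalence from determinant functors on the bounded derived category of an abelian category to determinant functors on that abelian category.
\end{itemize}

\subsection{The rational determinant}\label{ss:rat}

Let $A=\prod_{i\in I}A_i$ be a finite product of central simple algebras over fields $Z_i$. Write $Z=\prod_iZ_i$ for its centre and $e_i$ for the identity of $A_i$. Fix a primitive idempotent $\epsilon_i$ of $A_i$, set $V_i=A\epsilon_i$, and let $m_i$ be the Schur index of $A_i$. The \emph{reduced rank} of $M\cong\bigoplus_iV_i^{k_i}$ is $\rr(M)=(m_ik_i)_i\in\ZZ^I$. The reduced norm $\Nrd:\End_A(M)\to Z$ is defined componentwise, its $i$-th component being $1$ if $k_i=0$. The Koszul sign rule on $\ZZ^I$ is
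\[ \kappa(x,y)=\bigl((-1)^{x_iy_i}\bigr)_{i\in I}\in Z^\times, \]
and we abbreviate $\kappa(\rr M,\rr N)$ to $\kappa(M,N)$.

\subsubsection{} We need the functor of \cite[Lem. 2]{BF} in the following form. Suppose first that $A$ is simple, with simple module $V$ and Schur index $m$. Let $\delta_A(M)$ be the $Z$-line generated by symbols $[\phi]$, one for each isomorphism $\phi:V^k\to M$, subject to $[\phi\circ u]=\Nrd(u)[\phi]$. In particular $\delta_A(0)=Z$.

For a short exact sequence $M'\to M\to M''$ with a section $s$, put $[\phi']\wedge[\phi'']=[(\phi',s\phi'')]$. This is independent of $s$, since unipotent automorphisms have reduced norm $1$, and it is natural and associative. The interchange of $V^k$ and $V^l$ has reduced norm $(-1)^{klm}=\kappa(V^k,V^l)$. Hence $\delta_A$ is a determinant functor, and we extend it to the bounded derived category by (B).

For general $A$ we take the product over the simple factors. This gives a determinant functor
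\[ \delta_A:\Dp(A)\to\cP(Z,\ZZ^I,\kappa). \]
Automorphisms of modules act on it by their reduced norms, and $e\,\delta_A(C)=\delta_{Ae}(eC)$ for each central idempotent $e$.

\begin{lemma}\label{l:bc}
Let $Z'$ be a $Z$-algebra that is a finite product of fields, and set $A'=Z'\otimes_ZA$. For each $i$ let $v_i$ be a basis of $\delta_{A'e_i}(Z'\otimes_ZV_i)$. Then there is an isomorphism of determinant functors on $\Dp(A)$
\[ \theta:Z'\otimes_Z\delta_A(-)\xrightarrow{\sim}\delta_{A'}(Z'\otimes_Z-) \]
that is a product over $i\in I$ of such isomorphisms for the $A_i$, the $i$-th of which sends $[\mathrm{id}_{V_i}]$ to $v_i$.
\end{lemma}

\begin{proof}
We may assume that $A=A_i$. For an isomorphism $\phi:V_i^k\to M$, send $[\phi]$ to $\delta_{A'}(\phi)(v_i^{\wedge k})$. Reduced norms and reduced ranks are unchanged by extension of the centre, so this map is well defined and preserves degrees. It commutes with isomorphisms and with $\wedge$, and so extends to complexes by (B).
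\end{proof}

If $\Lambda$ is a subring of $A$ and $C\in\Dp(\Lambda)$, we write $\delta(C)$ for $\delta_A(A\otimes^{\mathbb L}_\Lambda C)$ and use $\rr$, $\Nrd$ and $\kappa$ in the same way. We regard $\delta$ as graded by the group of reduced ranks that occur.

\section{Whitehead orders and genera}\label{s:wh}

From now on $R$ is an integral domain with field of fractions $F$, and $A$ is a non-zero finite-dimensional semisimple $F$-algebra with centre $Z$. We fix an $R$-order $\cA$ in $A$, that is, an $R$-subalgebra that is finitely generated as an $R$-module and spans $A$. The \emph{quotient orders} of $\cA$ are the rings $\cA e$, for central idempotents $e$ of $A$. Up to isomorphism, every surjection of $R$-orders with source $\cA$ has the form $\cA\to\cA e$. We write $M_{(\fp)}$ for the localization of $M$ at a prime $\fp$ of $R$, and $\Sigma$ always denotes a multiplicative subset of $R\setminus\{0\}$.

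\subsection{The Whitehead order}

Let $\xi(\cA)$ be the $R$-span in $Z$ of the reduced norms of all square matrices over $\cA$. By claim (ii) below, this agrees with \cite[Def. 3.1]{BS} in the setting of that article.

\begin{lemma}\label{l:xi}\
\begin{itemize}
\item[(i)] $\xi(\cA)$ is an integral $R$-algebra, and it contains the reduced norm of every endomorphism of a projective $\cA$-module.
\item[(ii)] $\xi(\Sigma^{-1}\cA e)=\Sigma^{-1}\xi(\cA)e$.
\item[(iii)] $\xi(\cA)$ spans $Z$ over $F$.
\item[(iv)] If $R$ is semilocal, then $\Pic(\xi(\cA))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Block diagonal matrices show that $\xi(\cA)$ is a ring. A matrix over $\cA$ is integral over $R$, and so are its eigenvalues and its reduced norm. An endomorphism of a projective module extends by the identity to one of a free module, with the same reduced norm. This proves (i).

In (ii), compatibility with $e$ is clear. For $s\in\Sigma$, the inverse of $\Nrd(s)$ lies in $\prod_iR[1/s]$. It is therefore integral over $R[1/s]$, and so is a polynomial in $\Nrd(s)$ over $R[1/s]$. Compatibility with localization now follows by clearing denominators in a matrix.

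By (ii), $F\xi(\cA)$ contains $\Nrd(A)$. If $F$ is finite, this set is $Z$. If $F$ is infinite, interpolation in $t\in F$ shows that $F\xi(\cA)$ contains the coefficients of $\Nrd(1+ta)$ for each $a\in A$. The linear coefficient is the reduced trace of $a$, and the reduced trace is surjective. This proves (iii).

If $R$ is semilocal, then $\xi(\cA)$ is a filtered union of finite, hence semilocal, $R$-algebras. This gives (iv).
\end{proof}

\begin{remark}\label{r:grading}
In \cite[Lem. 5.1]{BS} reduced ranks are regarded as locally constant functions on $\Spec\xi(\cA)$. This is not always possible. Let $\cA=\ZZ_2[Q_8]$, so that $Z=\QQ_2^5$. Since $\cA$ is local, a matrix over it is invertible as soon as its image in one quotient order is invertible. The five components of a reduced norm are therefore congruent modulo $2$, and $\Spec\xi(\cA)$ is connected. However $\rr(\cA)=(1,1,1,1,2)$.

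The point is harmless for locally-free complexes. One grades them by their rank in $\ZZ$ and uses the sign rule $(r,s)\mapsto\Nrd_A(-1)^{rs}$. We always read \cite[Th. 5.4]{BS} in this way.
\end{remark}

\subsection{The genus group}

Let $G(\cA)$ be the image of $K_0(\cA)$ in $\prod_{\fp\in\Spec R}K_0(\cA_{(\fp)})$, and let $\gamma(C)\in G(\cA)$ be the Euler characteristic of a perfect complex $C$. The reduced rank factors through $\gamma$.

A projective module $P$ is \emph{locally-free} if every $P_{(\fp)}$ is free. As in \cite{BS}, we write $\Dlf(\cA)$ for the category of complexes isomorphic to a bounded complex of locally-free modules. Such a complex $C$ has a rank $\rk C\in\ZZ$, the alternating sum of the ranks of its terms, and $\Dz(\cA)$ is the subcategory on which the rank is zero.

\begin{lemma}\label{l:genus}\
\begin{itemize}
\item[(i)] Projective modules $P$ and $Q$ satisfy $\gamma(P)=\gamma(Q)$ if and only if $P_{(\fp)}\cong Q_{(\fp)}$ for all $\fp$.
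\item[(ii)] $G(\cA)$ is a free abelian group.
\item[(iii)] A perfect complex $C$ lies in $\Dz(\cA)$ if and only if $\gamma(C)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient of $\cA_{(\fp)}$ by its Jacobson radical $J$ is a finite-dimensional semisimple algebra over the residue field of $\fp$. Hence $P_{(\fp)}$ is determined by the multiplicities of the simple modules in $P_{(\fp)}/JP_{(\fp)}$. These multiplicities are additive in $P$, which proves (i).

They are also bounded, independently of $\fp$, by the number of generators of $P$ over $R$. So $G(\cA)$ embeds in the group of bounded $\ZZ$-valued functions on a set. N\"obeling \cite{No} has proved that every such group of functions is free, and (ii) follows.

Finally, by adding contractible complexes we can represent any $C$ by a bounded complex of projective modules in which all terms but one are free. If $\gamma(C)=0$, the remaining term is locally-free by (i), and $\rk C=0$. The converse is clear.
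\end{proof}

\subsection{The signed Whitehead order}\label{ss:signed}

In this subsection $R$ is noetherian of dimension one. For a maximal ideal $\fp$, let $R_\fp$ be the henselization of $R_{(\fp)}$ and set $M_\fp=R_\fp\otimes_RM$. We use the following standard facts.
\begin{itemize}
\item $R_\fp$ is local and faithfully flat over $R_{(\fp)}$.
\item For non-zero $s\in R$, the ring $R_\fp/s$ equals $R_{(\fp)}/s$, which is a quotient of $R$.
\item $F_\fp$ is a finite product of separable algebraic extensions of $F$. Hence $Z_\fp$ is a finite product of fields, and \S\ref{ss:rat} applies to $A_\fp$.
\item A module-finite algebra over a henselian local ring is semiperfect.
\end{itemize}
If $R$ is Dedekind and $A$ is separable, one can use completions instead, with the same proofs.

A \emph{coefficient ring} will mean an $R$-subalgebra $\cR$ of $Z$ that is integral over $R$ and spans $Z$.

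\begin{lemma}\label{l:approx}\
\begin{itemize}
\item[(i)] For each coefficient ring $\cR$ one has $Z_\fp^\times=Z^\times\cdot\cR_\fp^\times$.
\item[(ii)] $\xi(\cA)_\fp$ contains the reduced norm of every endomorphism of a projective $\cA_\fp$-module.
\item[(iii)] There is a unique coefficient ring $\xi^+(\cA)$ such that, for all $\fp$,
\[ \xi^+(\cA)_\fp=\xi(\cA)_\fp\bigl[\kappa(P,Q):P,Q\text{ projective over }\cA_\fp\bigr]. \]
One has $\xi^+(\cA)_\fp=\xi(\cA)_\fp$ unless $F$ has characteristic zero and $2\in\fp$.
\item[(iv)] $\xi^+(\Sigma^{-1}\cA e)=\Sigma^{-1}\xi^+(\cA)e$, where we set $\xi^+=\xi$ over a field.
\end{itemize}
\end{lemma}

\begin{proof}
Given $z\in Z_\fp^\times$, choose a non-zero $s\in\fp$ with $sz^{\pm1}\in\cR_\fp$. Then choose $y\in\cR$ with $y-sz\in s^3\cR_\fp$. The quotient $y/sz$ lies in $1+s\cR_\fp$, which consists of units because $\cR_\fp$ is integral over the local ring $R_\fp$. This proves (i).

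For (ii) it suffices to treat matrices. Let $M_1,\dots,M_k$ generate ${\rm M}_n(\cA)$ over $R$. The polynomial $\Nrd(\sum_lX_lM_l)$ has coefficients in $s^{-1}\xi(\cA)$ for some non-zero $s\in R$. Each point of $R_\fp^k$ is congruent modulo $s$ to a point of $R^k$, and the values at these two points differ by an element of $\xi(\cA)_\fp$.

Next let $\sigma_P=(-1)^{\rr P}$ be the reduced norm of $-\mathrm{id}_P$. Then
\[ 2\kappa(P,Q)=1+\sigma_P+\sigma_Q-\sigma_P\sigma_Q. \]
By (ii), $\kappa(P,Q)\in\xi(\cA)_\fp$ if $2\notin\fp$. In characteristic two $\kappa=1$. So the ring displayed in (iii) is finite over $\xi(\cA)_\fp$, and differs from it for only finitely many $\fp$. The torsion module $Z/\xi(\cA)$ is the direct sum of the modules $Z_\fp/\xi(\cA)_\fp$. Hence the elements of $Z$ that lie in all of the displayed rings form a finite $\xi(\cA)$-algebra with the required henselizations. It is unique by faithful flatness.

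Claim (iv) follows from Lemma \ref{l:xi}(ii), since projective $\cA_\fp e$-modules lift to the semiperfect ring $\cA_\fp$.
\end{proof}

\section{Integral structures}\label{s:int}

\subsection{From modules to complexes}

Let $Z$ be a finite product of fields and $S$ a subring. An \emph{$S$-lattice} in an invertible $Z$-module $W$ is an invertible $S$-submodule $L$ with $Z\otimes_SL=W$. The $S$-lattices in $Z$ form a group, which acts simply transitively on the $S$-lattices in $W$.

Let $\cE$ be as in (K), and let $\Der(\cE)$ be the full subcategory of the derived category consisting of the objects isomorphic to bounded complexes over $\cE$. Let $\dd:\Der(\cE)\to\cP(Z,\Gamma,c)$ be a determinant functor, and assume that $\Gamma$ is generated by the degrees that occur.

\begin{definition}
An \emph{$S$-structure} on $\dd$ over $\Der(\cE)$ is a family of $S$-lattices $L(C)\subseteq\dd(C)$ that is preserved by isomorphisms and satisfies $L(C')\wedge L(C'')=L(C)$ for every exact triangle. An $S$-structure over $\cE$ is defined in the same way, using short exact sequences.
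\end{definition}

\begin{lemma}\label{l:ext}
Let $L$ be an $S$-structure on $\dd$ over $\cE$.
\begin{itemize}
\item[(i)] The group $S^\times$ contains the values of $c$, and the scalars by which automorphisms of objects of $\cE$ act on $\dd$.
\item[(ii)] $L$ extends uniquely to an $S$-structure over $\Der(\cE)$. This extension is a determinant functor $\Der(\cE)\to\cP(S,\Gamma,c)$.
\end{itemize}
\end{lemma}

\begin{proof}
The stabilizer in $Z^\times$ of a lattice is $S^\times$. Claim (i) follows, since automorphisms preserve $L(P)$ and since $L(P)\wedge L(Q)=L(P\oplus Q)=L(Q)\wedge L(P)$.

By (i), $L$ is a determinant functor $\cE\to\cP(S,\Gamma,c)$, and it comes with an isomorphism $Z\otimes_SL\cong\dd|_\cE$. By (K), both the functor and this isomorphism extend to bounded complexes. We obtain lattices $L(P^\bullet)\subseteq\dd(P^\bullet)$ that are compatible with quasi-isomorphisms and with short exact sequences.

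An isomorphism in $\Der(\cE)$ between bounded complexes of projective modules is represented by a quasi-isomorphism. So we can define $L(C)$ by transport along any isomorphism $P^\bullet\cong C$. By the mapping cylinder construction, every exact triangle is isomorphic to the triangle of a short exact sequence of bounded complexes over $\cE$. Hence $L$ is an $S$-structure over $\Der(\cE)$. It inherits the axioms of a determinant functor from $\dd$, because the maps involved are restrictions of those for $\dd$.

For uniqueness, note that the lattices at two vertices of a triangle determine the lattice at the third, and that $\cE$ generates $\Der(\cE)$ as a triangulated category.
\end{proof}

\subsection{Locally-free complexes}\label{ss:lf}

We return to the order $\cA$ and fix a basis $w$ of $\delta(\cA)$. Let $P$ be locally-free of rank $r$. Then $\Spec R$ is covered by principal open sets over which there are isomorphisms $\phi:\cA[1/s]^r\to P[1/s]$. By Lemma \ref{l:xi}, the lattices
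\[ \xi(\cA)[1/s]\cdot\delta(\phi)(w^{\wedge r}) \]
agree on overlaps. They glue to a $\xi(\cA)$-lattice $\bigcap^r_\cA P$ in $\delta(P)$. These lattices form a $\xi(\cA)$-structure over the locally-free modules, as one checks locally. By Lemma \ref{l:genus}(i) this category is closed under kernels of surjections. So Lemma \ref{l:ext} gives a determinant functor $\dlf_\cA$ on $\Dlf(\cA)$.

The uniqueness in that lemma has two consequences. The functor $\dlf_\cA$ commutes with localization and with passage to $\cA e$, where one uses the basis $ew$. Also, replacing $w$ by $uw$ multiplies $\dlf_\cA(C)$ by $u^{\rk C}$, so the restriction to $\Dz(\cA)$ is independent of $w$.

In the setting of \cite{BS}, the functor $\dlf_\cA$ is that of \cite[Th. 5.4]{BS}. Indeed, a basis of $P_F$ is an isomorphism $\phi:A^r\to P_F$, and we send its reduced exterior product to $\delta(\phi)(w^{\wedge r})$. By \cite[Lem. 4.13]{BS} the resulting $Z$-linear map is independent of the basis. By \cite[Prop. 5.9]{BS} it identifies their reduced Rubin lattice with our $\bigcap^r_\cA P$, compatibly with short exact sequences. It extends to complexes by (K).

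\subsection{Changing the sign rule}\label{ss:twist}

Let $\Lambda$ be a subring of an algebra $A$ as in \S\ref{ss:rat}. Suppose that $\rr:K_0(\Lambda)\to\ZZ^I$ factors through a quotient $\Gamma$ that is free on a totally ordered basis $(x_t)_t$. Define a bimultiplicative map $b:\Gamma\times\Gamma\to\{\pm1\}^I$ by
\[ b(x_s,x_t)=\begin{cases}\kappa(x_s,x_t)&\text{if }s>t,\\ 1&\text{if }s\le t,\end{cases} \]
and set $c(x,y)=\kappa(x,y)b(x,y)b(y,x)$. Then
\begin{equation}\label{e:c}
c(x_t,x_t)=(-1)^{\rr x_t},\qquad c(x_s,x_t)=1\quad\text{for }s\ne t.
\end{equation}
Let $\delta^b$ be the functor $\delta$, graded by $\Gamma$, with the isomorphism for each triangle $C'\to C\to C''$ multiplied by $b(C',C'')$. It is associative because $b$ is bimultiplicative, and it is commutative for the sign rule $c$. Thus $\delta^b$ is a determinant functor $\Dp(\Lambda)\to\cP(Z,\Gamma,c)$.

\subsection{Semiperfect rings}\label{ss:sp}

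Suppose now that $\Lambda$ is semiperfect, with indecomposable projective modules $P_1,\dots,P_n$. Their classes form an ordered basis of $K_0(\Lambda)$, and so define a form $b$ as above. Let $U(\Lambda)\subseteq Z^\times$ be the group of reduced norms of automorphisms of projective $\Lambda$-modules.

For each $j$ choose a basis $\omega_j$ of $\delta(P_j)$ such that
\begin{equation}\label{e:norm}
e_i\omega_j=1\in\delta_{A_i}(0)\quad\text{whenever }A_i\otimes_\Lambda P_j=0.
\end{equation}
For a projective module $P$, choose an isomorphism $\phi:P_1^{x_1}\oplus\dots\oplus P_n^{x_n}\to P$ and set
\[ \omega_P=\delta(\phi)(\omega_1^{\wedge x_1}\wedge\dots\wedge\omega_n^{\wedge x_n}). \]
For a central idempotent $e$ of $A$ we write $eP$ for $\Lambda e\otimes_\Lambda P$.

\begin{lemma}\label{l:sp}\
\begin{itemize}
\item[(i)] The set $U(\Lambda)\omega_P$ is independent of $\phi$ and is preserved by isomorphisms.
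\item[(ii)] $b(P,Q)\,\omega_P\wedge\omega_Q\in U(\Lambda)\,\omega_{P\oplus Q}$.
\item[(iii)] The non-zero modules $eP_j$ are the indecomposable projective $\Lambda e$-modules, without repetition. Give them the induced order and the bases $e\omega_j$. Then $e\omega_P$ is a choice of $\omega_{eP}$, and one has $b(eP,eQ)=e\,b(P,Q)$ and $U(\Lambda e)=eU(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds because the $x_j$ are determined by $P$. For (ii), let $Q$ have multiplicities $y_k$. To put $\omega_P\wedge\omega_Q$ in standard order one moves $\omega_k^{\wedge y_k}$ past $\omega_j^{\wedge x_j}$ for each $j>k$. The resulting sign is $\prod_{j>k}\kappa(P_j,P_k)^{x_jy_k}=b(P,Q)$.

The ring $\Lambda e$ is a quotient of $\Lambda$. If the simple head of $P_j$ is a $\Lambda e$-module, then $eP_j$ is its projective cover, and otherwise $eP_j=0$. This proves the first assertion of (iii). If $eP_j=0$, then $e\omega_j=1$ by \eqref{e:norm}, and also $e\kappa(P_j,-)=1$. The assertions about $\omega$ and $b$ follow. Finally, $\End(P)\to\End(eP)$ is a surjection of semilocal rings, and so is surjective on units.
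\end{proof}

\section{Reduced determinants of perfect complexes}\label{s:main}

\subsection{Statement of the main results}

\subsubsection{} A determinant functor from $\Dp(\cA)$ to some category $\cP(\xi(\cA),\Gamma,c)$ will be called \emph{reduced} if, apart from gradings, its restriction to $\Dz(\cA)$ is isomorphic to that of $\dlf_\cA$.

Since $\gamma(\cA)$ is a non-zero element of the free abelian group $G(\cA)$, there is a largest integer $g(\cA)$ that divides it.

\begin{theorem}\label{t:A}
Let $R$ be any integral domain and $\cA$ any $R$-order in a finite-dimensional semisimple algebra. Then there are a sign rule $c$ and a reduced determinant functor
\[ \dd_\cA:\Dp(\cA)\to\cP(\xi(\cA),G(\cA),c) \]
with the following properties.
\begin{itemize}
\item[(i)] $\dd_\cA(C)$ is a $\xi(\cA)$-lattice in $\delta(C)$, placed in degree $\gamma(C)$. For each exact triangle, the isomorphism $\dd_\cA(C')\otimes\dd_\cA(C'')\cong\dd_\cA(C)$ is that of $\delta$, multiplied by an element of $\{\pm1\}^I$ that depends only on $\gamma(C')$ and $\gamma(C'')$.
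\item[(ii)] Write $\dd_\cA(\cA)=\fa w$. The restriction of $\dd_\cA$ to $\Dlf(\cA)$ is isomorphic, as a determinant functor, to $C\mapsto\fa^{\rk C}\cdot\dlf_\cA(C)$. On $\Dz(\cA)$ it is equal to $\dlf_\cA$, and so is independent of the choices made.
\item[(iii)] The class
\[ \st(\cA):=[\dd(\cA)]\in\Pic(\xi(\cA))/g(\cA)\Pic(\xi(\cA)) \]
is the same for all reduced determinant functors $\dd$. The functor $\dlf_\cA$ on $\Dlf(\cA)$ is isomorphic to the restriction of such a functor if and only if $\st(\cA)=0$, and then $\dd_\cA$ can be chosen to be one. This condition holds if $R$ is semilocal, and also if $\cA$ is the group ring of a finite group.
\item[(iv)] Suppose that $R$ is henselian local. Then one can choose such functors for all quotient orders of $\cA$ simultaneously so that, for each projection $\cB\to\cB'$ between them, the projection on $\delta$ induces an isomorphism
\[ \xi(\cB')\otimes_{\xi(\cB)}\dd_\cB(C)\cong\dd_{\cB'}(\cB'\otimes^{\mathbb L}_\cB C) \]
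for all $C\in\Dp(\cB)$. These isomorphisms are natural, transitive and compatible with exact triangles.
\end{itemize}
\end{theorem}

By (ii), the functor of \cite[Th. 5.4]{BS} can be recovered from $\dd_\cA$ even when $\st(\cA)\neq0$.

\subsubsection{} For the second result let $R$ be noetherian of dimension one and let $\cR$ be a coefficient ring. For $\cB=\Sigma^{-1}\cA e$ we put $\cR_\cB=\Sigma^{-1}\cR e$.

\begin{definition}\label{d:system}
A \emph{compatible system} with coefficients in $\cR$ consists of an $\cR_\cB$-structure $\dd_\cB$ on $\delta$ over $\Dp(\cB)$, for every $\cB=\Sigma^{-1}\cA e$, subject to two conditions.
\begin{itemize}
\item[(a)] If $\cB'$ is a localization of a quotient order of $\cB$, then
\[ \dd_{\cB'}(\cB'\otimes^{\mathbb L}_\cB C)=\cR_{\cB'}\cdot\dd_\cB(C)\quad\text{for all }C\in\Dp(\cB). \]
\item[(b)] For each maximal ideal $\fp$ there is an $\cR_\fp$-structure $\dd_{\cA_\fp}$ on $\delta$ over $\Dp(\cA_\fp)$, and an isomorphism $\theta_\fp$ as in Lemma \ref{l:bc} that maps $\dd_\cA(C)_\fp$ onto $\dd_{\cA_\fp}(C_\fp)$ for all $C\in\Dp(\cA)$.
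\end{itemize}
\end{definition}

Each $\dd_\cB$ is then a determinant functor, graded by reduced rank and with the Koszul sign rule. The base change isomorphisms given by (a) and (b) are automatically natural and compatible with triangles.

\begin{theorem}\label{t:B}
Let $R$ be a noetherian domain of dimension one and $\cA$ an $R$-order in a finite-dimensional semisimple algebra.
\begin{itemize}
\item[(i)] A compatible system with coefficients in $\cR$ exists if and only if, for each maximal ideal $\fp$, the ring $\cR_\fp$ contains $U(\cA_\fp)$ and the signs $\kappa(P,Q)$ for all projective $\cA_\fp$-modules $P$ and $Q$.
\item[(ii)] The least such coefficient ring that contains $\xi(\cA)$ is $\xi^+(\cA)$. For this ring one has $\cR_\cB=\xi^+(\cB)$ for all $\cB$.
\item[(iii)] In a compatible system with coefficients in $\xi^+(\cA)$, write $\dd_\cA(\cA)=\fa w$. Then $\dd_\cA(C)=\fa^{\rk C}\cdot\dlf_\cA(C)$ for all $C\in\Dlf(\cA)$, where $\fa^0=\xi^+(\cA)$.
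\end{itemize}
\end{theorem}

\begin{remark}
If $R$ is semilocal, then $\fa$ is principal, and so becomes trivial after a change of $w$. If $\cA=R[G]$, let $\rho(C)$ be the component of $\rr(C)$ at the trivial character. Multiplying each $\dd_\cB(C)$ by $\fa^{-\rho(C)}$ then removes the twist in (iii), and preserves (a) for all the rings $\Sigma^{-1}R[G/N]$.
\end{remark}

\subsection{The proof of Theorem \ref{t:A}}

\subsubsection{} Set $\xi=\xi(\cA)$ and let $\cI$ be the group of $\xi$-lattices in $Z$. Using Lemma \ref{l:genus}(ii), choose a totally ordered basis of $G(\cA)$, and form $b$, $c$ and $\delta^b$ as in \S\ref{ss:twist}. For a projective module $P$, the element $(-1)^{\rr P}=\Nrd(-\mathrm{id}_P)$ lies in $\xi^\times$. So $c$ takes values in $\xi^\times$, by \eqref{e:c}.

Consider pairs $(P,L)$ in which $P$ is projective and $L$ is a $\xi$-lattice in $\delta(P)$. Call $(P,L)$ and $(Q,M)$ equivalent if, for every prime $\fp$, there is an isomorphism $\phi:P_{(\fp)}\to Q_{(\fp)}$ with $\delta(\phi)L_{(\fp)}=M_{(\fp)}$. By Lemma \ref{l:xi}(i) and (ii), this equality then holds for every such $\phi$. We claim that
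\begin{equation}\label{e:torsor}
\text{if $\gamma(Q)=\gamma(P)$, then $(P,L)$ is equivalent to $(Q,M)$ for exactly one $M$.}
\end{equation}
Indeed, the modules $P$ and $Q$ are locally isomorphic by Lemma \ref{l:genus}(i), and each local isomorphism is defined over some $R[1/s]$. The lattices $\delta(\phi)L[1/s]$ agree on overlaps by Lemma \ref{l:xi}, and they glue to the required $M$. It is unique because a lattice is determined by its localizations.

The equivalence classes form a monoid $E^+$ under
\[ (P,L)+(Q,M)=\bigl(P\oplus Q,\ b(P,Q)\,L\wedge M\bigr). \]
It is commutative because $c$ takes values in $\xi^\times$. The pairs $(0,L)$ form a subgroup isomorphic to $\cI$. By \eqref{e:torsor}, this subgroup acts simply transitively on each non-empty fibre of $\gamma:E^+\to G(\cA)$.

It follows that $E^+$ is cancellative. For if $\alpha+\eta=\alpha'+\eta$, then $\alpha'=\alpha+\iota$ for some $\iota\in\cI$, and $\iota$ is trivial because it fixes $\alpha+\eta$. The group completion $E$ of $E^+$ therefore lies in an exact sequence of abelian groups
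\[ 0\to\cI\to E\to G(\cA)\to0. \]
Since $G(\cA)$ is free, this sequence has a homomorphic section $\sigma$. The fibre of $E$ over $\gamma(P)$ is a single $\cI$-orbit. So there is a unique lattice $L(P)$ such that $(P,L(P))$ represents $\sigma(\gamma(P))$.

These lattices are preserved by isomorphisms, and satisfy
\[ L(P\oplus Q)=b(P,Q)\,L(P)\wedge L(Q). \]
As short exact sequences of projective modules split, they form a $\xi$-structure on $\delta^b$. We define $\dd_\cA$ to be its extension to $\Dp(\cA)$, given by Lemma \ref{l:ext}. This proves (i).

\subsubsection{} Put $\beta=b(\cA,\cA)$. Induction on $r$ gives $L(\cA^r)=\beta^{r(r-1)/2}\fa^rw^{\wedge r}$. If $P$ is locally-free of rank $r$, then $(P,\bigcap^r_\cA P)$ is equivalent to $(\cA^r,\xi w^{\wedge r})$. Hence the formula
\begin{equation}\label{e:lf}
\dd_\cA(C)=\beta^{r(r-1)/2}\,\fa^r\cdot\dlf_\cA(C),\qquad r=\rk C,
\end{equation}
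holds for locally-free modules. The identity $\binom{r+s}2=\binom r2+\binom s2+rs$ is valid for all integers, and shows that the right hand side is a $\xi$-structure on $\delta^b$ over $\Dlf(\cA)$. By uniqueness, \eqref{e:lf} holds throughout $\Dlf(\cA)$. The same identity shows that multiplication by $\beta^{r(r-1)/2}$ is an isomorphism from $\delta$ to $\delta^b$ on this category. This proves (ii), and shows that $\dd_\cA$ is reduced.

\subsubsection{} A reduced determinant functor defines a homomorphism $K_0(\cA)\to\Pic(\xi)$. By Lemma \ref{l:genus}(iii), the difference of two such homomorphisms factors through $G(\cA)$. Its value on $[\cA]$ is therefore divisible by $g=g(\cA)$, and so $\st(\cA)$ is well defined. Since $\dlf_\cA(\cA)$ is free, $\st(\cA)$ vanishes if $\dlf_\cA$ extends.

Conversely, if $\st(\cA)=0$, write $\fa=u\mathfrak b^g$ with $u\in Z^\times$ and $\mathfrak b\in\cI$. As $G(\cA)$ is free, there is a homomorphism $\rho:G(\cA)\to\ZZ$ with $\rho(\gamma(\cA))=g$. Replace $\dd_\cA(C)$ by $\mathfrak b^{-\rho(\gamma(C))}\dd_\cA(C)$, which amounts to changing the section $\sigma$. Then $\fa=u\xi$, and multiplication by $\beta^{r(r-1)/2}u^r$ identifies $\dlf_\cA$ with the restriction of $\dd_\cA$.

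If $R$ is semilocal, then $\Pic(\xi)=0$. For a group ring, the component of $\rr(\cA)$ at the trivial character is $1$, so $g=1$. This proves (iii).

\subsubsection{} Finally, let $R$ be henselian local. Then $\cA$ is semiperfect and $G(\cA)=K_0(\cA)$. Choose $P_j$ and $\omega_j$ as in \S\ref{ss:sp}, and give each quotient order $\cB$ the data induced as in Lemma \ref{l:sp}(iii). In the above construction for $\cB$, take the basis given by the indecomposable projective modules, and the section $\sigma$ given by their chosen bases. By Lemma \ref{l:sp}(i) and (ii), one then has $\dd_\cB(P)=\xi(\cB)\omega_P$.

Let $\cB'=\cB e$. By Lemma \ref{l:sp}(iii), multiplication by $e$ carries the triangle isomorphisms of $\delta^b$ for $\cB$ to those for $\cB'$. Hence $e\,\dd_\cB(C)$ and $\dd_{\cB'}(\cB'\otimes_\cB^{\mathbb L}C)$ are $\xi(\cB')$-structures on the same determinant functor on $\Dp(\cB)$. They agree on projective modules, by the same lemma, and so agree everywhere by Lemma \ref{l:ext}. This proves (iv). \qed

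\subsection{The proof of Theorem \ref{t:B}}

The condition in (i) is necessary, by Lemma \ref{l:ext}(i) applied to $\dd_{\cA_\fp}$. Assume now that it holds. We first choose local lattices and then glue them.

\subsubsection{} For each maximal ideal $\fp$, choose data as in \S\ref{ss:sp} for $\cA_\fp$, and give each $\cA_\fp e$ the induced data. By hypothesis, $\cR_\fp^\times$ contains $U(\cA_\fp)$ and the values of the form $b$. So Lemma \ref{l:sp} shows that $P\mapsto\cR_\fp e\cdot\omega_P$ is a structure on the untwisted functor $\delta$ over the projective $\cA_\fp e$-modules, and that these structures are compatible as $e$ varies. For $e=1$, let $\dd_{\cA_\fp}$ be its extension to $\Dp(\cA_\fp)$.

Choose a non-zero $f\in R$ such that $\cA[1/f]$ contains every $\epsilon_i$. Then $W_i=\cA[1/f]\epsilon_i$ is a projective $\cA[1/f]$-module that spans $V_i$. For each $\fp$, let $\theta_\fp$ be an isomorphism as in Lemma \ref{l:bc}, with $Z'=Z_\fp$. If $f\in\fp$ we choose it arbitrarily. If $f\notin\fp$ we require that
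\begin{equation}\label{e:theta}
\theta_\fp([\mathrm{id}_{V_i}])=e_i\,\omega_{W_{i,\fp}}\quad\text{for all }i.
\end{equation}
The remaining components of $\omega_{W_{i,\fp}}$ are equal to $1$, by \eqref{e:norm}.

\subsubsection{} Let $P$ be a projective module over $\cB=\Sigma^{-1}\cA e$. If $\Sigma^{-1}R=F$, put $\dd_\cB(P)=\delta(P)$. Otherwise, let $\fp$ run over the maximal ideals disjoint from $\Sigma$ and set
\[ L_\fp(P)=\theta_\fp^{-1}(\cR_\fp e\cdot\omega_{P_\fp})\subseteq\delta(P)_\fp. \]
By Lemma \ref{l:approx}(i), this lattice is generated by a basis $v_\fp$ of $\delta(P)$.

We can take the same basis for almost all $\fp$. To see this, choose an isomorphism $\phi:\bigoplus_iV_i^{k_i}\to P_F$, and let $v=[\phi]$ be the resulting basis of $\delta(P)$. For almost all $\fp$, the map $\phi$ restricts to an isomorphism $\bigoplus_iW_{i,\fp}^{k_i}\to P_\fp$. For these $\fp$, the element $v$ generates $L_\fp(P)$, by \eqref{e:theta} and the compatibility of the local lattices with direct sums.

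Each ratio $v_\fp/v$ is a unit of $\cR_{(\fq)}e$ for almost all $\fq$. Hence, for fixed $\fp$, there are only finitely many maximal ideals $\fq$ with $\cR_{(\fq)}v_\fp\ne\cR_{(\fq)}v_\fq$. Removing them from $\Spec\Sigma^{-1}R$ leaves an open neighbourhood of $\fp$. These open sets cover the spectrum, and the free lattices generated on them by the $v_\fp$ agree on overlaps. They glue to an $\cR_\cB$-lattice $\dd_\cB(P)$ in $\delta(P)$ with
\[ \dd_\cB(P)_\fp=L_\fp(P)\quad\text{for all }\fp. \]

By faithful flatness, an equality of lattices can be checked after applying all of the functors $R_\fp\otimes_R-$. So the lattices $\dd_\cB(P)$ form an $\cR_\cB$-structure over the projective modules, and they satisfy conditions (a) and (b) of Definition \ref{d:system} on such modules. For (a) we use here that $\theta_\fp$ is a product over $i\in I$. Lemma \ref{l:ext} extends each $\dd_\cB$ to $\Dp(\cB)$, and its uniqueness assertion extends (a) and (b) to all perfect complexes. This proves (i).

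\subsubsection{} Claim (ii) follows from (i) and Lemma \ref{l:approx}. By uniqueness, it suffices to prove (iii) for a locally-free module. By (a) we may localize, and so assume that the module is $\cA^r$. Both sides are then equal to $\fa^rw^{\wedge r}$. \qed

\section{Counterexamples}\label{s:counter}

We shall use two properties of an arbitrary reduced determinant functor $\dd$. Applying it to $P\oplus P[1]$ shows that an automorphism of a projective module $P$ acts on $\dd(P)$ by its reduced norm. Applying it to $P\oplus\cA[1]$ shows that
\begin{equation}\label{e:rank1}
\dd(P)\cong\dd(\cA)\otimes{\bigcap}^1_\cA P\quad\text{if $P$ is locally-free of rank one.}
\end{equation}

\subsection{The twist}

\begin{proposition}\label{p:twist}
Let $S$ be an $R$-order in a field, let $H$ be an invertible $S$-module, and set $\cA=\End_S(S\oplus H)$. Then $\xi(\cA)=S$, and every reduced determinant functor satisfies
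\[ [\dd(\cA)]\equiv[H]\pmod{2\Pic(S)}. \]
In particular, if $R=S=\ZZ[\sqrt{-5}]$ and $H$ is not principal, then the functor of \cite[Th. 5.4]{BS} does not extend to a determinant functor on $\Dp(\cA)$ with values in graded invertible $\xi(\cA)$-modules.
\end{proposition}

\begin{proof}
Put $X=S\oplus H$, which is a projective $\cA$-module. Reduced norms of matrices over $\cA$ are determinants over $S$, and $s\in S$ is the reduced norm of $s\cdot\mathrm{id}_X$. So $\xi(\cA)=S$.

The module $X\oplus X=\Hom_S(S^2,X)$ is locally-free of rank one, because each $S_{(\fp)}$ is semilocal. Its local generators are the isomorphisms $\phi:S^2_{(\fp)}\to X_{(\fp)}$. Sending the corresponding local generator of $\bigcap^1_\cA(X\oplus X)$ to $\det\phi$ identifies this lattice with $\det X=H$. Hence $\dd(X)^{\otimes2}\cong\dd(\cA)\otimes H$, by \eqref{e:rank1}. The last assertion follows since $\ZZ[\sqrt{-5}]$ has class number two.
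\end{proof}

\subsection{The signs}

Over a henselian base, Theorem \ref{t:A}(iv) avoids enlarging $\xi(\cA)$ by changing the sign rule. Over $\ZZ$ this is impossible.

\begin{proposition}\label{p:signs}
There is a $\ZZ$-order $\cA$ whose quotient orders $\cB$ do not admit reduced determinant functors, for any gradings and sign rules, together with natural isomorphisms of modules
\[ \xi(\cB)\otimes_{\xi(\cA)}\dd_\cA(C)\cong\dd_\cB(\cB\otimes^{\mathbb L}_\cA C) \]
that are compatible with exact triangles.
\end{proposition}

\begin{proof}
Let $T=\{1,2\}^2$ and $\cM=\prod_{(k,l)\in T}{\rm M}_{k+l}(\ZZ)$. Let $\epsilon\in\cM$ be the idempotent with components $\mathrm{diag}(1_k,0_l)$, and set
\[ \cA_0=\ZZ\epsilon+\ZZ(1-\epsilon)+4\cM,\qquad \cA=\{(a,a')\in\cA_0\times\cM:a-a'\in3\cM\}. \]
Both projections from $\cA$ are surjective.

A matrix over $\cA_0$ is congruent modulo $4\cM$ to $X\epsilon+Y(1-\epsilon)$, with $X$ and $Y$ integral matrices. If $x=\det X$ and $y=\det Y$, its reduced norm is congruent modulo $4$ to $(x^ky^l)_{(k,l)}$. The sum of these four components is $(x+x^2)(y+y^2)$, which is divisible by $4$. So every element of $\xi(\cA_0)$ has component sum divisible by $4$. In particular
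\begin{equation}\label{e:notin}
\bigl((-1)^{kl}\bigr)_{(k,l)\in T}\notin\xi(\cA_0),
\end{equation}
since the components of this element sum to $2$.

Suppose that the functors exist. Let $P=\cA(\epsilon,\epsilon)$ and $Q=\cA(1-\epsilon,1-\epsilon)$, and let $(u,v)\in\xi(\cA)^\times$ be the value of the sign rule of $\dd_\cA$ on the degrees of $P$ and $Q$. Then $u\in\xi(\cA_0)$. Both $u$ and $v$ lie in $\{\pm1\}^T$, and $u\equiv v\pmod3$. Hence $u=v$.

Let $\cB={\rm M}_{k+l}(\ZZ)$ be a factor of the second copy of $\cM$, and let $V=\ZZ^{k+l}$. Then $\cB\otimes_\cA P\cong V^k$ and $\cB\otimes_\cA Q\cong V^l$. Compatibility with the two triangles of $P\oplus Q$ gives $v_{(k,l)}=c_\cB(V,V)^{kl}$, where $c_\cB$ is the sign rule of $\dd_\cB$. Now $c_\cB(V,V)$ is the scalar by which the interchange of the summands acts on $\dd_\cB(V\oplus V)$. This is its reduced norm, $-1$. Thus $u=((-1)^{kl})_{(k,l)}$, contrary to \eqref{e:notin}.
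\end{proof}

The proof of \eqref{e:notin} is also valid over $\ZZ_2$. So the sign rule $c$ in Theorem \ref{t:A} cannot in general be the Koszul rule, even when $R=\ZZ_2$.

\subsection{The choices}

The functor of \cite{BS} is determined, for all orders at once and compatibly with quotients, by bases of the simple modules. Our constructions require choices that depend on the order. This is unavoidable.

\begin{proposition}\label{p:choice}
Let $p$ be odd, and equip each algebra ${\rm M}_2(\QQ_p)^n$ with the product of $n$ copies of one functor $\delta_{{\rm M}_2(\QQ_p)}$. It is impossible to attach to every $\ZZ_p$-order $\cA$ in ${\rm M}_2(\QQ_p)^n$, for $n\le3$, and every projective $\cA$-module $P$, a $\xi(\cA)$-lattice in $\delta(P)$, compatibly with isomorphisms of modules and with the projections that omit a factor.
\end{proposition}

\begin{proof}
Let $S_n$ be the local ring $\ZZ_p+p\ZZ_p^n\subseteq\QQ_p^n$. For $h=(h_i)\in{\rm GL}_2(\ZZ_p)^n$ set
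\[ \cA_h=h\,{\rm M}_2(S_n)h^{-1},\qquad P_h=hS_n^2. \]
Then $\xi(\cA_h)=S_n$ and $P_h$ is projective. All of the $P_h$ span the same module $(\QQ_p^2)^n$. So a fixed basis of $\delta_{{\rm M}_2(\QQ_p)}(\QQ_p^2)$ identifies every $\delta(P_h)$ with $\QQ_p^n$.

The lattice attached to $(\cA_h,P_h)$ has the form $S_n\cdot(u_1,\dots,u_n)$, and each ratio $u_j/u_i$ is well defined in $\QQ_p^\times/(1+p\ZZ_p)$. The pair $(\cA_h,P_h)$ is unchanged if all $h_i$ are multiplied on the right by the same matrix. So for $n=2$ we have $u_2/u_1=\psi(h_2h_1^{-1})$, for some function
\[ \psi:{\rm GL}_2(\ZZ_p)\to\QQ_p^\times/(1+p\ZZ_p). \]
For $n=3$, compatibility with the three projections gives
\[ \psi(h_3h_1^{-1})=\psi(h_3h_2^{-1})\,\psi(h_2h_1^{-1}), \]
so $\psi$ is a homomorphism.

The orders $\cA_{(1,1)}$ and $\cA_{(1,-1)}$ coincide, and multiplication by $(1,-1)$ is an isomorphism $P_{(1,1)}\to P_{(1,-1)}$. It acts on $\delta$ as $(1,-1)$. Hence $\psi(-1)$ is the non-trivial class of $-1$. But the matrix $-1$ is the commutator of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, a contradiction.
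\end{proof}

\subsection{The base ring}

\subsubsection{} We first show that some hypothesis on $R$ is needed for compatibility with quotient orders.

\begin{proposition}\label{p:quot}
There is an order $\cA$ over a polynomial ring in two variables over $\QQ$, with quotient orders $\cA_1$ and $\cA_2$, that has the following property. Whatever reduced determinant functors $\dd_k$ are chosen for the $\cA_k$, there is no invertible $\xi(\cA)$-module $L$ with $\xi(\cA_k)\otimes_{\xi(\cA)}L\cong\dd_k(\cA_k)$ for both $k$.
\end{proposition}

\begin{proof}
Let $O=\{f\in\QQ[t]:f(0)=f(1)\}$. Set $R=\QQ[t^2-t,y]$, $S=O[y]$ and $\bar S=S/(y^2-2)$. If $B$ is $\QQ[y]$ or a field extension of $\QQ$, the Mayer--Vietoris sequence for the conductor of $O\otimes_\QQ B\subset B[t]$ gives a natural isomorphism $\Pic(O\otimes_\QQ B)\cong B^\times$. So $\Pic(S)\to\Pic(\bar S)$ is the inclusion $\QQ^\times\to\QQ(\sqrt2)^\times$.

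Let $H$ be the invertible $S$-module that corresponds to $2$. It is not a square, but its reduction $\bar H$ is the square of an invertible module $N$. Since $\bar S$ is noetherian of dimension one, Serre's splitting theorem gives $\bar S\oplus\bar H\cong N\oplus N$. Put $\cA_1=\End_S(S\oplus H)$ and $\cA_2={\rm M}_2(S)$. Both orders then reduce modulo $y^2-2$ to ${\rm M}_2(\bar S)$, compatibly with determinants. Let $\cA$ be their fibre product over ${\rm M}_2(\bar S)$.

The two composites $\xi(\cA)\to\xi(\cA_k)=S\to\bar S$ coincide. If $L$ existed, then $\dd_1(\cA_1)$ and $\dd_2(\cA_2)$ would have the same class in $\Pic(\bar S)$, and hence in $\Pic(S)$. By Proposition \ref{p:twist}, $H$ would then be a square.
\end{proof}

\subsubsection{} For localization, the restriction to dimension one is exact among noetherian domains that are not fields.

\begin{proposition}\label{p:loc}
Let $R$ be any noetherian domain of dimension at least two. Then there is an $R$-order $\cA$ whose localizations do not admit reduced determinant functors together with natural and transitive isomorphisms $\Sigma^{-1}\dd(C)\cong\dd(\Sigma^{-1}C)$.
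\end{proposition}

\begin{proof}
Choose a prime $\fm$ of height two and elements $f,g\in R$ that form a system of parameters of $R_{(\fm)}$. With all congruences taken modulo $f$, define subsets of $R\times R$ by
\[ S=\{(a,b):a\equiv b\},\quad J=\{(a,b):a\equiv gb\},\quad J'=\{(a,b):b\equiv ga\}. \]
Then $J$ and $J'$ are $S$-modules and $JJ'\subseteq S$. So
\[ \cA=\begin{pmatrix}S&J\\J'&S\end{pmatrix} \]
is an order in ${\rm M}_2(F)\times{\rm M}_2(F)$. Its columns $P$ and $Q$ are projective and span the same $A$-module, which has reduced rank $(1,1)$. One has
\begin{align*}
Q[1/f]&=P[1/f], & \cA[1/f]&={\rm M}_2(R[1/f]\times R[1/f]),\\
Q[1/g]&=(g,1)P[1/g], & \cA[1/g]&\cong{\rm M}_2(S[1/g]).
\end{align*}

Suppose that the functors exist, and replace $R$ by $R_{(\fm)}$. By transitivity we may regard $\dd(P)$ and $\dd(Q)$ as lattices in $\dd(P_F)$, compatibly with localization. By Lemma \ref{l:xi}(iv), we have $\dd(Q)=(u,v)\dd(P)$ for some $u,v\in F^\times$. The displayed equalities imply that
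\[ u,v\in R[1/f]^\times\quad\text{and}\quad(u/g,v)\in S[1/g]^\times. \]
Put $z=u/v$ and $R'=R[1/f]\cap R[1/g]$. Then $z$ is a unit of $R'$ and $z-g\in fR'$. So $f$ and $g$ generate the unit ideal of $R'$.

Now $R'$ is the ring of global functions on the punctured spectrum $Y=\Spec R[1/f]\cup\Spec R[1/g]$. It follows that $Y$ is affine \cite[Ch. II, Ex. 2.17]{Ha}. Hence $H^2_\fm(R)=H^1(Y,\mathcal O_Y)=0$. This contradicts Grothendieck's theorem that $H^n_\fm(R)\ne0$ for a noetherian local ring of dimension $n$ \cite[Th. 3.5.7]{BH}.
\end{proof}

\begin{remark}
Adjoining Koszul signs would not repair either of the last two examples. Both proofs remain valid with the centre of $\cA$ as coefficient ring. In each case the two components of a reduced rank are equal wherever the two factors of the centre are glued, so the centre contains these signs.

Two finer questions are left open. We have not determined exactly which domains of dimension at least two allow compatibility with quotient orders alone. Nor do we know whether $\xi^+(\cA)=\xi(\cA)$ for every group ring $\cA$.
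\end{remark}

\end{document}
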